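# The Harnack inequality for SDEs with bounded memory, without stochastic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Es-Sarhir, von Renesse and Scheutzow proved a dimension-free Harnack inequality for stochastic delay equations by a coupling and Girsanov's theorem. We derive it, under the same hypotheses and with a smaller constant, by iterating Hölder's inequality for a Gaussian vector. The proof needs no auxiliary SDE, coupling time, stochastic integral or change of measure on path space.

## 1. The theorem

Fix $r>0$ and let $\mathcal C=C([-r,0];\mathbb R^d)$ with the supremum norm $\|\cdot\|$. The segments of a path $X$ are $X_t(u)=X(t+u)$, $u\in[-r,0]$. Let $v:\mathbb R^d\to\mathbb R^d$ be continuous, let $Z:\mathcal C\to\mathbb R^d$, and assume that for all $a,b\in\mathbb R^d$ and $\xi,\eta\in\mathcal C$,
$$
\langle v(a)-v(b),a-b\rangle\le 0,\qquad |Z(\xi)-Z(\eta)|\le L\|\xi-\eta\|.
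$$
For a Brownian motion $W$ in $\mathbb R^d$ and $x\in\mathcal C$, let $X$ solve
$$
dX(t)=\bigl(v(X(t))+Z(X_t)\bigr)\,dt+dW(t),\qquad X_0=x, \tag{1}
$$
and put $P_Tf(x)=\mathbb E f(X_T)$. As in [5], this definition presupposes that (1) has a unique global solution, which is proved in [7].

Throughout, $p>1$ and $q=p/(p-1)$. For $x,y\in\mathcal C$ we write
$$
\delta=|x(0)-y(0)|,\qquad \Delta=\|x-y\|.
$$

**Theorem.** *For all $r<s\le T$, all $x,y\in\mathcal C$ and all bounded measurable $f:\mathcal C\to\mathbb R$,*
$$
|P_Tf(y)|^p\le P_T(|f|^p)(x)\,\exp\Bigl\{\frac q2\Bigl(\frac{\delta^2}{s-r}+2L\delta\Delta+sL^2\Delta^2\Bigr)\Bigr\}. \tag{2}
$$

Since $2L\delta\Delta\le \delta^2/(s-r)+sL^2\Delta^2$, this gives
$$
|P_Tf(y)|^p\le P_T(|f|^p)(x)\,\exp\Bigl\{\frac p{p-1}\inf_{r<s\le T}\Bigl(\frac{\delta^2}{s-r}+sL^2\Delta^2\Bigr)\Bigr\}, \tag{3}
$$
which is Theorem 1.1 of Es-Sarhir, von Renesse and Scheutzow [5] in full.

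### Previous proofs

Inequalities of this type originate with Wang [8]. All proofs of (3) known to me use the coupling by change of measure of Arnaudon, Thalmaier and Wang [2]; see the monograph [10]. A second process $Y$ is given the memory term $Z(X_t)$ of the first and is pulled towards $X$ by an extra drift.

In [5] this drift is a multiple of $(X-Y)/|X-Y|^{1-\varepsilon}$, and $\varepsilon\to0$ at the end. Wang and Yuan [11], who also treat multiplicative noise, use a linear drift whose coefficient blows up. The shortest version I know uses a multiple of $(X-Y)/|X-Y|$ up to the meeting time. It appears in [9, §3] without memory and in [3, 4] for equations with memory.

Each version has to

1. solve a second SDE whose drift is random and non-Lipschitz or singular;
2. show that the two solutions meet in time and then stay together;
3. change the measure by Girsanov's theorem, after checking its hypothesis;
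4. identify the law of $Y$ by weak uniqueness;
5. bound a moment of the exponential martingale.

### What is new

The proof below dispenses with steps 1, 2 and 4, and replaces steps 3 and 5 by one Gaussian integral in $\mathbb R^d$. Its core is a short induction. The price is a passage from discrete to continuous time, which is carried out in full in Step 3. Beyond basic calculus and integration, we use only Hölder's inequality, Peano's existence theorem for ODEs, and the density of bounded continuous functions in $L^p$.

The idea of absorbing a displacement gradually into successive Gaussian steps is due to Feldman, Mironov, Talwar and Thakurta [6]. Altschuler and Chewi [1] developed it, using Rényi divergences and an auxiliary interpolating process, to prove Harnack inequalities for diffusions without memory.

Their multi-step bound assumes that the one-step laws from any two points have finite divergence. This fails here, because after a short step the laws of two segments with different pasts are typically mutually singular. The new ingredient is an induction hypothesis on pairs of segments whose difference lies under a *pointwise envelope*. The induction runs on test functions, so it needs neither divergences nor an auxiliary process.

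The smaller constant in (2) is a by-product. A more careful estimate in the coupling proofs would also give it.

## 2. Proof

It suffices to treat bounded continuous $f\ge0$. Indeed, we may replace $f$ by $|f|$, and both sides of (2) are continuous in $f\in L^p(\mu)$, where $\mu$ is the sum of the laws of $X_T$ started from $x$ and from $y$.

Put $\tau=s-r$. By continuity in $s$ we may assume that $\tau/T$ is rational. Let $h=T/n$ and $t_k=kh$, where $n$ runs over the positive integers for which $\tau$ is a multiple of $h$.

Let $G\sim N(0,hI)$. For bounded measurable $F\ge0$ on $\mathbb R^d$ and $a,b\in\mathbb R^d$,
$$
\bigl(\mathbb E F(b+G)\bigr)^p\le e^{q|b-a|^2/(2h)}\;\mathbb E\bigl[F(a+G)^p\bigr]. \tag{4}
$$
To see this, write $\mathbb EF(b+G)=\mathbb E[F(a+G)D]$ with $D=e^{\langle b-a,G\rangle/h-|b-a|^2/(2h)}$. Then apply Hölder's inequality, using $\mathbb ED^q=e^{q(q-1)|b-a|^2/(2h)}$ and $p(q-1)=q$.

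### Step 1. An Euler scheme

By Peano's theorem, $\dot z=v(z)$, $z(0)=a$, has a local solution. By dissipativity, the distance between two solutions does not increase. Dissipativity also gives $\frac d{dt}|z-a|^2\le 2|z-a|\,|v(a)|$, whence $|z(t)-a|\le t|v(a)|$. So the solution is unique and global, and $J(a):=z(h)$ is $1$-Lipschitz. As $v$ is continuous,
$$
J(a)=a+hv(a)+o(h)\quad\text{uniformly for $a$ in bounded sets.} \tag{5}
$$
For $\xi\in\mathcal C$ put $m(\xi)=J(\xi(0))+hZ(\xi)$. Then
$$
|m(\xi)-m(\eta)|\le|\xi(0)-\eta(0)|+hL\|\xi-\eta\|. \tag{6}
$$
Define $\xi\oplus a\in\mathcal C$ by extending $\xi$ to $[0,h]$ along the straight line from $\xi(0)$ to $a$, and taking the segment at time $h$. The transition operator of the scheme is
$$
Q\varphi(\xi)=\mathbb E\,\varphi\bigl(\xi\oplus(m(\xi)+G)\bigr).
$$

### Step 2. The induction

Define the envelope
$$
g(t)=|x(t)-y(t)|\ \ \text{on }[-r,0],\qquad g(t)=\delta\,(1-t/\tau)_+\ \ \text{on }[0,T].
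$$
It is affine on each $[t_k,t_{k+1}]$ and bounded by $\Delta$, and $g_t=0$ for $t\ge s$. Hence
$$
g(t_k)+hL\|g_{t_k}\|\le g(t_{k+1})+hc_k,\qquad\text{where } c_k=\frac\delta\tau\,\mathbf 1_{\{t_k<\tau\}}+L\Delta\,\mathbf 1_{\{t_k<s\}}. \tag{7}
$$
Put $A_k=\exp\bigl(\frac q2\sum_{j=k}^{n-1}hc_j^2\bigr)$.

**Claim.** *If $0\le k\le n$ and $|\xi-\eta|\le g_{t_k}$ pointwise on $[-r,0]$, then*
$$
\bigl(Q^{n-k}f(\eta)\bigr)^p\le A_k\,Q^{n-k}(f^p)(\xi).
$$

For $k=n$ this is trivial, since $g_T=0$ forces $\xi=\eta$. Suppose it holds for $k+1$, and let $|\xi-\eta|\le g_{t_k}$. By (6) and (7), some point $a$ on the line segment from $m(\xi)$ to $m(\eta)$ satisfies
$$
|a-m(\xi)|\le g(t_{k+1}),\qquad |m(\eta)-a|\le hc_k .
$$
As $g$ is affine on $[t_k,t_{k+1}]$, the segments $\xi\oplus(m(\xi)+G)$ and $\eta\oplus(a+G)$ differ pointwise by at most $g_{t_{k+1}}$, whatever the value of $G$. Write $\varphi=Q^{n-k-1}f$ and $\psi=Q^{n-k-1}(f^p)$. By (4) and then the induction hypothesis,
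$$
\begin{aligned}
(Q\varphi(\eta))^p&\le e^{qhc_k^2/2}\;\mathbb E\bigl[\varphi\bigl(\eta\oplus(a+G)\bigr)^p\bigr]\\
&\le e^{qhc_k^2/2}A_{k+1}\;\mathbb E\,\psi\bigl(\xi\oplus(m(\xi)+G)\bigr)=A_k\,Q\psi(\xi).
\end{aligned}
$$
This proves the claim. Taking $k=0$, $\xi=x$, $\eta=y$ and summing the terms $hc_j^2$, we get
$$
(Q^nf(y))^p\le Q^n(f^p)(x)\,\exp\Bigl\{\frac q2\Bigl(\frac{\delta^2}\tau+2L\delta\Delta+(s+h)L^2\Delta^2\Bigr)\Bigr\}. \tag{8}
$$

### Step 3. The limit $h\to0$

Inequality (8) gives (2) once we show that $Q^n\varphi(x)\to P_T\varphi(x)$ for every $x\in\mathcal C$ and every bounded continuous $\varphi$.

Let $G_k=W(t_{k+1})-W(t_k)$. Starting from $\xi^0=\pi^0=x$, define
$$
\xi^{k+1}=\xi^k\oplus\bigl(m(\xi^k)+G_k\bigr),\qquad \pi^{k+1}=\pi^k\oplus X(t_{k+1}).
$$
Then $Q^n\varphi(x)=\mathbb E\varphi(\xi^n)$, and the $\pi^k$ are the segments of the polygonal interpolation of $X$.

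Fix a sample path. We have $\pi^k(0)=X(t_k)$, and $\max_k\|\pi^k-X_{t_k}\|\to0$ by uniform continuity. The drift in (1) is continuous in $t$, so (1) and (5) give, uniformly in $k$,
$$
\begin{aligned}
X(t_{k+1})&=X(t_k)+hv(X(t_k))+hZ(X_{t_k})+G_k+o(h)\\
&=m(\pi^k)+G_k+o(h).
\end{aligned}
$$
Since $\|\xi\oplus a-\eta\oplus b\|\le\max\{\|\xi-\eta\|,|a-b|\}$, it follows from (6) that
$$
\|\xi^{k+1}-\pi^{k+1}\|\le(1+hL)\|\xi^k-\pi^k\|+o(h).
$$
Therefore $\|\xi^n-\pi^n\|\le e^{LT}\,n\cdot o(h)\to0$. So $\xi^n\to X_T$ almost surely, and dominated convergence completes the proof. $\qquad\blacksquare$

**Remark.** The coefficient of $\delta^2/(s-r)$ in (2) cannot be lowered. Take $v=0$, $Z=0$, $L=0$ and $s=T$. A Gaussian integral then gives equality in (2) for
$$
f(\xi)=\exp\frac{\langle y(0)-x(0),\,\xi(-r)\rangle}{(p-1)(T-r)},
$$
and this function is an increasing limit of bounded ones.

## References

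[1] J. M. Altschuler and S. Chewi, *Shifted composition I: Harnack and reverse transport inequalities*, arXiv:2311.14520.

[2] M. Arnaudon, A. Thalmaier and F.-Y. Wang, *Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below*, Bull. Sci. Math. 130 (2006), 223–233.

[3] J. Bao and C. Yuan, *Hypercontractivity and its applications for functional SDEs of neutral type*, arXiv:1501.06186.

[4] C.-S. Deng and X. Huang, *Harnack inequalities for functional SDEs driven by subordinate Brownian motions*, arXiv:1909.03224.

[5] A. Es-Sarhir, M.-K. von Renesse and M. Scheutzow, *Harnack inequality for functional SDEs with bounded memory*, Electron. Commun. Probab. 14 (2009), 560–565; arXiv:0910.4536.

[6] V. Feldman, I. Mironov, K. Talwar and A. Thakurta, *Privacy amplification by iteration*, FOCS 2018; arXiv:1808.06651.

[7] M.-K. von Renesse and M. Scheutzow, *Existence and uniqueness of solutions of stochastic functional differential equations*, Random Oper. Stoch. Equ. 18 (2010); arXiv:0812.1726.

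[8] F.-Y. Wang, *Logarithmic Sobolev inequalities on noncompact Riemannian manifolds*, Probab. Theory Related Fields 109 (1997), 417–424.

[9] F.-Y. Wang, *Coupling and applications*, arXiv:1012.5687.

[10] F.-Y. Wang, *Harnack Inequalities for Stochastic Partial Differential Equations*, Springer, 2013.

[11] F.-Y. Wang and C. Yuan, *Harnack inequalities for functional SDEs with multiplicative noise and applications*, Stochastic Process. Appl. 121 (2011); arXiv:1012.5688.
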